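\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\wK}{\widehat K}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Lower bounds for the Bergman remainder]{Lower bounds for the remainder in the Bergman kernel expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound for the remainder in the Bergman kernel expansion of a positive line bundle with an arbitrary smooth metric. Unless the metric is exceptional, the remainder after $N$ terms is at least $c^NN!\,k^{-N}$ for some power $k$ comparable to $N$. This holds on every open set and for every large $N$, and it matches the known upper bound for real analytic metrics. An exceptional metric is given by a Hermitian form, and it can exist only on a rational variety with big tangent bundle. On projective space the exceptional metrics are exactly the Fubini--Study metrics. In particular, the exponential order of the error in the analytic Bergman kernel expansion is optimal for every analytic metric on every non-rational manifold. The proof uses finite differences of the Bergman kernels in $k$ and Siu's theorem on Lelong numbers.
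\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected compact complex manifold of dimension $n\ge1$, and let $L\to M$ be a holomorphic line bundle with a smooth Hermitian metric $h$ of positive curvature. In a local frame we write $h=e^{-\phi}$, and we put $\omega=\frac{\sqrt{-1}}2\partial\bar\partial\phi$ and $dV=\omega^n/n!$. The \emph{Bergman kernel} $K_k(x,y)$ is the reproducing kernel of $H^0(M,L^k)$ for the inner product defined by $h^k$ and $dV$. It is a holomorphic section of $\LL^k$ over $Y$, where
\[
Y=M\times\overline M,\qquad \LL=L\boxtimes\overline L .
\]
All pointwise norms induced by $h$ are denoted by $|\cdot|_h$. The \emph{Bergman function} is $B_k(x)=|K_k(x,x)|_h$.

By the theorem of Zelditch \cite{Ze} and Catlin \cite{Ca}, there are smooth functions $b_0=1,b_1,b_2,\dots$ such that
\begin{equation}\label{RN}
R_N(x,k):=\frac{\pi^n}{k^n}B_k(x)-\sum_{j=0}^{N-1}\frac{b_j(x)}{k^j}
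\end{equation}
is $O_N(k^{-N})$ for each $N$. Hezari, Lu and Xu \cite{HLX} showed that the dependence of this estimate on $N$ controls how far from the diagonal the expansion remains valid. For real analytic $h$ they bounded $|R_N|$ by $C^NN!^2k^{-N}$, and they conjectured that one factorial is enough. This was proved by Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV}, with further proofs in \cite{De,Cha,HX}. In the form given in \cite[Theorems 1.2 and 1.3]{HX}, the result says that near a point where $\phi$ is real analytic,
\begin{equation}\label{upper}
|b_N(x)|\le C^NN!,\qquad |R_N(x,k)|\le \frac{C^NN!}{k^N}\qquad (N,k\ge1).
\end{equation}
If $N$ is a small multiple of $k$, the error is therefore $O(e^{-\delta k})$.

This article asks for which metrics the expansion is more accurate than that. There are such metrics: for an invariant metric on a flag manifold, $B_k$ is a polynomial in $k$ and $R_N=0$ for $N>n$. We show that any improvement of the order of the remainder, even on one open set and along a sparse sequence of $N$, forces both the metric and the manifold to be very special.

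\begin{thm}\label{Main}
Let $h$ be smooth. Call $h$ \emph{exceptional} if the following statement is false: for every nonempty open set $U\subset M$ and every $a\ge1$ there is $A>a$ such that
\begin{equation}\label{lower}
\max_{aN\le k\le AN}\|R_N(\cdot,k)\|_{L^\infty(U)}\ge e^{-AN}\qquad\text{for all sufficiently large }N.
\end{equation}
If $h$ is exceptional, then:
\begin{enumerate}
\item[(i)] There is $\Lambda\in H^0(Y,\LL)$ with $\Lambda(x,\bar x)=e^{\phi(x)}$ on all of $M$. Thus Calabi's diastasis \cite{Cal} is globally defined by $D(x,y)=-\log|\Lambda(x,\bar y)|_h^2$.
\item[(ii)] For each $x\in M$, the only critical point of $D(x,\cdot)$ on the affine variety $M_x=\{y:\Lambda(y,\bar x)\ne0\}$ is $x$, and $M_x$ is contractible.
\item[(iii)] $M$ is a rational variety, and its tangent bundle is big.
\end{enumerate}
In particular, if $M$ is not rational or $TM$ is not big, then \eqref{lower} holds for every smooth positively curved metric on every ample line bundle over $M$.
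\end{thm}

Here $TM$ is \emph{big} if $\limsup_m m^{1-2n}\dim H^0(M,\Sym^mTM)>0$. The last assertion covers all projective manifolds of nonnegative Kodaira dimension, among them Calabi--Yau manifolds and manifolds of general type. By \cite{HLS} it also covers smooth hypersurfaces of degree at least three and del Pezzo surfaces of degree at most four.

Our first corollary determines the growth of the best constants in the remainder estimate \eqref{upper}.

\begin{cor}\label{TwoSided}
Suppose that $h$ is real analytic and not exceptional. For every nonempty open set $U$ there are $c,C>0$ such that, for all sufficiently large $N$,
\[
c^NN!\ \le\ \sup_{k\ge1}\,k^N\|R_N(\cdot,k)\|_{L^\infty(U)}\ \le\ C^NN!.
\]
\end{cor}

The second concerns truncation at an order proportional to $k$.

\begin{cor}\label{Truncation}
Suppose that $h$ is real analytic and not exceptional. For every sufficiently large integer $a$,
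\[
-\infty<\limsup_{k\to\infty}\frac1k\log\|R_{[k/a]}(\cdot,k)\|_{L^\infty(M)}<0 .
\]
\end{cor}

The main ingredient is the following algebraicity theorem. It makes no reference to the coefficients $b_j$, so it also limits the accuracy of any other polynomial extrapolation in $1/k$.

\begin{thm}\label{Algebraic}
Let $h$ be smooth and let $U\subset M$ be a nonempty open set. Suppose that for every $A>1$ there are arbitrarily large integers $N$, and polynomials $Q_x$ $(x\in U)$ of degree at most $N$, such that
\[
\Big|\frac{\pi^n}{k^n}B_k(x)-Q_x(1/k)\Big|\le e^{-AN}\qquad (x\in U,\ N\le k\le AN).
\]
Then there is $\Lambda\in H^0(Y,\LL)$ with $\Lambda(x,\bar x)=e^{\phi(x)}$ on a nonempty open subset of $U$.
\end{thm}

\begin{rmk}
Theorem \ref{Main} bounds the remainder from below, and gives no lower bound for the coefficients alone. The same statement for the coefficients is false, since $b_j=0$ for all $j\ge1$ on a flat torus. When the series converges, its tail is smaller than every exponential in the range \eqref{lower}, so the theorem exhibits a term in $B_k$ that the series misses. For instance, for constant holomorphic sectional curvature $\le0$, the error $O(e^{-\delta k})$ of \cite{Be,HLX} is not superexponentially small.

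We do not classify the exceptional metrics on all rational manifolds. We expect them to be the invariant metrics on flag manifolds. A proof would in particular show that a metric with all $B_k$ constant is homogeneous; see \cite{CGR,ALZ} for this class of metrics.
\end{rmk}

\subsection{Projective spaces and Riemann surfaces}
In these cases the classification is complete.

\begin{thm}\label{Projective}
A smooth positively curved metric on $\OO(d)\to\mathbb{CP}^n$ is exceptional if and only if it is the $d$-th power of the Fubini--Study metric of some Hermitian inner product on $\C^{n+1}$. On a compact Riemann surface, $h$ is exceptional if and only if $(M,\omega)$ is a round sphere.
\end{thm}

Lu and Tian \cite{LuTian} conjectured that the Fubini--Study metrics are characterized by the vanishing of the logarithmic term of the Szeg\H{o} kernel, or equivalently \cite{EXX} by $b_j=0$ for $j>n$. Local rigidity results in this direction are in \cite{LuTian,LPZ,LS}. Theorem \ref{Projective} does not settle that conjecture. It assumes neither that the series terminates nor that $h$ is close to a model, but its hypothesis involves the actual remainder.

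The closest earlier results known to us concern expansions that are exact. Cahen, Gutt and Rawnsley \cite{CGR} studied metrics with all $B_k$ constant, for which (i) is classical. Loi, Mossa and Zuddas \cite{LMZ} studied metrics for which $B_k$ is a finite sum of powers of $k$, and classified them on curves. For locally symmetric spaces, the dependence of the remainder on the fundamental group is discussed in \cite{LZ}, and it can be read from the Poincar\'e series of \cite{LuZe}. Christ \cite{Ch} constructed particular smooth metrics with slow off-diagonal decay. Our passage from auxiliary polynomials to a plurisubharmonic limit, and then to an algebraic hypersurface, is modeled on Bombieri's method in transcendence theory \cite{Bo}. The affine bundle and the dimension count used for (iii) come from the work of Greb and Wong \cite{GW}.

\subsection{Organization of the paper}
Section \ref{Sec Global} assumes Theorem \ref{Algebraic} and shows that the expansion of an exceptional metric holds on all of $M\times M$. Section \ref{Sec Critical} uses this to exclude critical points of the diastasis. Theorem \ref{Main} and its corollaries are deduced in Section \ref{Sec Proof}. Theorem \ref{Algebraic} is proved in Section \ref{Sec Algebraic}, and Theorem \ref{Projective} in Section \ref{Sec Projective}.

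\section{From the diagonal to a global expansion}\label{Sec Global}

Put $\wK_k=\pi^nk^{-n}K_k$. We use three standard facts (see \cite{Ze,MaMa}):
\begin{equation}\label{basic}
|\wK_k|_h\le C_0,\qquad |\wK_k(x,x)|_h\to1,\qquad |\wK_k(x,y)|_h\to0\quad\text{for }x\ne y .
\end{equation}
The local weight of $\LL$ is $\Phi=\frac12(\phi(x)+\phi(y))$, so $|s|_h=|s|e^{-d\Phi}$ for a section $s$ of $\LL^d$. For $U\subset M$ let $\Delta_U=\{(x,\bar x):x\in U\}$, and let $\Delta=\Delta_M$. In suitable local holomorphic coordinates on $Y$, the diagonal $\Delta$ is $\R^{2n}\subset\C^{2n}$. In particular $\Delta_U$ is Zariski dense in $Y$ whenever $U$ is open and nonempty.

\subsection{Propagation of smallness}
We recall two classical estimates. Let $P_r\subset\C^{2n}$ be the polydisc of radius $r$ centered at $0$.

\begin{lemma}\label{TwoConstants}
There is $\vartheta\in(0,1)$, depending only on $n$, with the following property. Let $v$ be plurisubharmonic on $P_r$, with $v\le\alpha$ on $P_r\cap\R^{2n}$ and $v\le\alpha+\beta$ on $P_r$, where $\beta\ge0$. Then $v\le\alpha+(1-\vartheta)\beta$ on $P_{r/2}$.
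\end{lemma}

\begin{proof}
In one variable this is the two constants theorem on the upper and lower half discs, with some constant $\vartheta_1$. Applying it to one variable after another gives $\vartheta=\vartheta_1^{2n}$.
\end{proof}

\begin{lemma}[Bernstein--Walsh inequality]\label{BW}
For every nonempty open $U\subset M$ there is $C$ such that
\[
\sup_Y|s|_h\le C^d\sup_{\Delta_U}|s|_h\qquad\text{for all }d\ge1,\ s\in H^0(Y,\LL^d).
\]
\end{lemma}

\begin{proof}
Normalize $\sup_Y|s|_h=1$ and put $v=d^{-1}\log|s|_h$. The functions with supremum $0$ for which $v+\Phi$ is locally plurisubharmonic form a compact subset of $L^1(Y)$; see \cite{GZ}. Choose a coordinate polydisc $P_r$ whose real points lie in $\Delta_U$. By compactness, $\sup_{P_{r/2}}v$ is bounded below independently of $s$ and $d$. Lemma \ref{TwoConstants}, applied to $v+\Phi$, then bounds $\sup_{\Delta_U}v$ from below.
\end{proof}

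\subsection{Global estimates on the Bergman coefficients}
From here until the end of the proof of Theorem \ref{Main}, we assume that $h$ is exceptional. Then \eqref{lower} fails for some $U$ and $a$, and we may increase $a$ to an integer. Hence there is a sequence $N_\nu\to\infty$ with
\begin{equation}\label{small}
\|R_{N_\nu}(\cdot,k)\|_{L^\infty(U)}\le e^{-\nu N_\nu}\qquad(aN_\nu\le k\le\nu N_\nu).
\end{equation}
We write $N=N_\nu$, and take limits along this sequence. A quantity is \emph{negligible} if it is $O(e^{-AN})$ for every fixed $A$. Multiplication by $C^N$ preserves this property.

Theorem \ref{Algebraic} applies, with $aN$ in place of $N$. After shrinking $U$ we obtain $\Lambda\in H^0(Y,\LL)$ with $\Lambda(x,\bar x)=e^{\phi(x)}$ on $U$. By the identity theorem, $\overline{\Lambda(x,\bar y)}=\Lambda(y,\bar x)$. Set
\[
X=\{\Lambda\ne0\}\subset Y.
\]
This is an affine variety, because $\LL$ is ample.

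\begin{prop}\label{Coefficients}
After shrinking $U$, each $b_j$, viewed as a function on $\Delta_U$, extends to a regular function $b_j(x,\bar y)$ on $X$. There are an integer $\kappa\ge a$ and a constant $C$ such that $\Lambda^{\kappa j}b_j\in H^0(Y,\LL^{\kappa j})$ and
\begin{equation}\label{globalb}
|b_j|\le C^jj!\,|\Lambda|_h^{-\kappa j}\qquad\text{on }X,\text{ for all }j\ge0 .
\end{equation}
\end{prop}

\begin{proof}
We first extend $b_j$ as a rational function. Shrink $U$ so that it has coordinates $z_1,\dots,z_n$ that are rational functions on $M$, and a frame that is a rational section of $L$. The entries of $g=(\partial_{x_i}\partial_{\bar y_l}\log\Lambda)$ and of $g^{-1}$ are then rational functions on $Y$, and $g$ restricts to the K\"ahler metric on $\Delta_U$.

By Lu's theorem \cite[Theorem 1.1]{Lu}, $b_j$ is a universal polynomial of weight $j$ in the curvature and its covariant derivatives. In coordinates it is thus a polynomial in $g^{-1}$ and the derivatives of $g$, in which each monomial has $O(j)$ factors and $O(j)$ derivatives in total. The vector fields $\partial_{x_i}$ and $\partial_{\bar y_l}$ are rational, so all poles lie on a fixed hypersurface, and each differentiation raises their order by a bounded amount. Consequently there is a nonzero section $\Theta$ of a power of $\LL$, divisible by $\Lambda$, such that $b_j$ is rational and $\Theta^jb_j$ is holomorphic on $Y$ for every $j$.

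Next we show that $b_j$ has no poles in $X$. For $aN\le k<(a+1)N$ consider the rational function
\[
F_k=\frac{\wK_k}{\Lambda^k}-\sum_{i<N}\frac{b_i}{k^i}.
\]
It equals $R_N(\cdot,k)$ on $\Delta_U$, and $\Theta^{(a+1)N}F_k$ is a holomorphic section of $\LL^{O(N)}$. By \eqref{small} and Lemma \ref{BW}, $F_k$ is negligible on compact subsets of $\{\Theta\neq0\}$, uniformly in $k$.

Let $\ell_{kj}$ be the coefficient of $t^j$ in the Lagrange polynomial attached to the node $1/k$, among the $N$ nodes with $aN\le k<(a+1)N$. In the variable $Nt$ these nodes lie in $(0,1]$, and two of them differ by at least $|k-k'|/((a+1)^2N)$. Since $i!(N-1-i)!\ge 2^{1-N}(N-1)!$, it follows that $|\ell_{kj}|\le C^NN^j$. For fixed $j$, therefore,
\[
\sum_k\ell_{kj}\frac{\wK_k}{\Lambda^k}=b_j+\sum_k\ell_{kj}F_k\longrightarrow b_j
\]
locally uniformly on $\{\Theta\ne0\}$. The functions on the left are holomorphic on $X$. By the maximum principle they converge locally uniformly across the hypersurface $X\cap\{\Theta=0\}$ as well. Thus $b_j$ is regular on $X$.

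The polar divisor of $b_j$ is now supported on $\{\Lambda=0\}$ and bounded by $j\Div\Theta$. It is therefore bounded by $\kappa j\Div\Lambda$ for a fixed integer $\kappa\ge a$. Finally, $\phi$ is real analytic on $U$, so \eqref{upper} gives $|\Lambda^{\kappa j}b_j|_h\le C^jj!$ on an open piece of $\Delta_U$. Lemma \ref{BW} extends this bound to $Y$, with a larger $C$.
\end{proof}

\subsection{The expansion at all distances}

\begin{prop}\label{GlobalExpansion}
For every fixed $A$, the quantity
\begin{equation}\label{global}
\max_{\kappa N\le k\le AN}\ \sup_Y\Big|\wK_k-\Lambda^k\sum_{j<N}\frac{b_j}{k^j}\Big|_h
\end{equation}
is negligible. Moreover, $\Lambda(x,\bar x)=e^{\phi(x)}$ for all $x\in M$, and $|\Lambda(x,\bar y)|_h<1$ for $x\ne y$.
\end{prop}

\begin{proof}
For $k\ge\kappa N$ the expression in \eqref{global} is a holomorphic section of $\LL^k$. Its norm on $\Delta_U$ is $|R_N(\cdot,k)|$, so the first assertion follows from \eqref{small} and Lemma \ref{BW}.

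Fix $p\in X$. By \eqref{globalb}, $|b_j(p)|\le C_p^jj!$. Take $k=AN$ with an integer $A\ge\max(\kappa,2C_p)$. The numbers $C_p^jj!k^{-j}$, $j<N$, decrease at least by a factor $2$ at each step. Hence
\[
|\wK_k(p)|_h=|\Lambda(p)|_h^k\,(1+O(1/k))+o(1).
\]
Comparison with \eqref{basic} gives $|\Lambda(p)|_h=1$ if $p\in\Delta$, and $|\Lambda(p)|_h<1$ otherwise. The set $X\cap\Delta$ is dense in $\Delta$. So the continuous real function $\Lambda(x,\bar x)e^{-\phi(x)}$ has modulus one on $M$. It equals $1$ on $U$, and $M$ is connected.
\end{proof}

This proves part (i) of Theorem \ref{Main}. The diastasis $D=-\log|\Lambda|_h^2$ is symmetric and takes values in $(0,\infty]$ off the diagonal. In coordinates $z$ centered at $w$ in which $\omega$ is standard at $w$, we have $D(w,z)=|z|^2+O(|z|^3)$. For each $w$ there is therefore $\varepsilon>0$ with
\begin{equation}\label{gauss}
D(w,y)\ge\varepsilon\,\mathrm{dist}(w,y)^2\qquad(y\in M).
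\end{equation}

\section{Critical points of the diastasis}\label{Sec Critical}

A distant critical point of $D(x,\cdot)$ makes an exponentially small contribution to the reproducing formula at $x$. We isolate this contribution by a finite difference in $k$, and find that no other term can cancel it.

\begin{prop}\label{NoCritical}
For every $x\in M$, the only critical point of $D(x,\cdot)$ in $M_x$ is $x$.
\end{prop}

\begin{proof}
Suppose that $w\in M_x\setminus\{x\}$ is a critical point. Choose unit vectors in the fibers of $L$ over $x$ and $w$, and use them to regard $s_x=\Lambda(\cdot,\bar x)$ and $s_w=\Lambda(\cdot,\bar w)$ as sections of $L$. Put
\[
E=|s_x|_h^2=e^{-D(x,\cdot)},\qquad E_w=|s_w|_h^2=e^{-D(w,\cdot)},\qquad t_0=E(w)\in(0,1).
\]
The function $f=s_w/s_x$ is holomorphic on $M_x$. It satisfies $|f|^2=E_w/E$ and $|f(x)|^2=t_0$. Both $E$ and $E_w$ are critical at $w$, so $\log|f|$ is critical there. As $f$ is holomorphic,
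\begin{equation}\label{df}
f(w)\ne0,\qquad df(w)=0.
\end{equation}

\smallskip
\emph{Step 1: a finite difference of reproducing formulas.}
Let $\mu\ge2\kappa$ be an integer, to be fixed in Step 2, and set
\[
m=\mu N,\qquad l=\Big[\frac{m(1-t_0)}{2t_0}\Big].
\]
For $m\le k\le m+l$, the section $s_w^ms_x^{k-m}=f^ms_x^k$ of $L^k$ is holomorphic on $M$ and has pointwise norm at most one. We apply the reproducing formula at $x$ and replace the kernel by its expansion in Proposition \ref{GlobalExpansion}. Up to an error that is negligible uniformly in $k$,
\[
\frac{\pi^n}{k^n}f(x)^m=\sum_{j<N}\frac1{k^j}\int_M\overline{b_j(y,\bar x)}\,f^mE^k\,dV(y).
\]
Multiply the formula for $k=m+i$ by $(-1)^i\binom li$ and sum over $0\le i\le l$. Since $2^l\le C^N$, we obtain, again up to a negligible error,
\begin{equation}\label{difference}
\pi^n\chi_n(1)f(x)^m=\sum_{j<N}I_j,\qquad I_j=\int_M\overline{b_j(y,\bar x)}\,f^m\chi_j(E)\,dV(y),
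\end{equation}
where $\chi_j(t)=\sum_{i}(-1)^i\binom li(m+i)^{-j}t^{m+i}$. Explicitly,
\begin{equation}\label{chi}
\chi_0(t)=t^m(1-t)^l,\qquad \chi_j(t)=\frac1{(j-1)!}\int_0^\infty s^{j-1}\chi_0(te^{-s})\,ds\quad(j\ge1).
\end{equation}

Write $\chi_0(t)=t^{m/2}G(t)$ with $G(t)=t^{m/2}(1-t)^l$, and let $G_*$ be the maximum of $G$ on $[0,1]$. It is attained at $t_*=m/(m+2l)$, and $t_0\le t_*\le t_0+O(1/m)$. Since $(\log G)''=O(m)$ near $t_0$,
\begin{equation}\label{flat}
G(t)/G_*\to1\qquad\text{whenever }t=t_0+O(1/m).
\end{equation}
Also $G_*\ge e^{-Cm}$, so every negligible quantity is $o(m^{-n}G_*)$.

\smallskip
\emph{Step 2: all terms of \eqref{difference} other than $I_0$ add up to $o(m^{-n}G_*)$.}
For $0\le d\le m/4$, the function $t^{-d}G(t)$ attains its maximum at a point $\ge t_*/2\ge t_0/2$. Hence $t^{-d}G(t)\le(2/t_0)^dG_*$. For $0<t\le 1$ and $s\ge0$ this gives
\[
t^{-d}\chi_0(te^{-s})\le t^{m/2}e^{-sm/2}(2/t_0)^dG_* .
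\]
Inserting this in \eqref{chi}, we get
\begin{equation}\label{chibound}
0\le t^{-d}\chi_j(t)\le (2/m)^j(2/t_0)^d\,t^{m/2}G_* .
\end{equation}
With $d=0$, this shows that the left side of \eqref{difference} is $O(t_0^{m/2}m^{-n}G_*)$.

For $j<N$ we may take $d=\kappa j/2$. By \eqref{globalb} and the identity $|f|^2E=E_w$,
\[
\big|b_j(y,\bar x)f^m\chi_j(E)\big|\le\frac{C_1^jj!}{m^j}\,E_w^{m/2}G_*,
\]
where $C_1$ does not depend on $\mu$ or $N$. We now fix $\mu\ge\max(2\kappa,2C_1)$. Then $\sum_{1\le j<N}C_1^jj!m^{-j}\le2C_1/m$. By \eqref{gauss}, $\int_ME_w^{m/2}dV=O(m^{-n})$. Thus $\sum_{1\le j<N}|I_j|=O(m^{-n-1}G_*)$, and \eqref{difference} yields
\begin{equation}\label{I0small}
I_0=o(m^{-n}G_*).
\end{equation}

\smallskip
\emph{Step 3: the size of $I_0$.}
We have $I_0=\int_M(f\sqrt E)^mG(E)\,dV$, and the integrand is bounded in modulus by $E_w^{m/2}G_*$. Take coordinates $z$ centered at $w$ in which $\omega$ is standard at $w$. By \eqref{df} there are a real constant $\theta$ and a real quadratic form $Q$ with
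\[
f\sqrt E=\exp\Big(\sqrt{-1}\,\theta-\tfrac12|z|^2+\sqrt{-1}\,Q(z)+O(|z|^3)\Big).
\]
Since $w$ is a critical point of $E$, we have $E(z/\sqrt m)=t_0+O(1/m)$ for fixed $z$, so \eqref{flat} applies. After rescaling by $\sqrt m$, the bound \eqref{gauss} and dominated convergence give
\[
\frac{|I_0|}{m^{-n}G_*}\longrightarrow\Big|\int_{\C^n}e^{-|z|^2/2+\sqrt{-1}\,Q(z)}\,dV_{\C^n}(z)\Big|.
\]
This Gaussian integral is nonzero, as one sees by diagonalizing $Q$. This contradicts \eqref{I0small}.
\end{proof}

\section{Rationality and the proof of Theorem \ref{Main}}\label{Sec Proof}

\subsection{Proof of Theorem \ref{Main}}
Part (i) was proved in Proposition \ref{GlobalExpansion}. The function $D(x,\cdot)\colon M_x\to[0,\infty)$ is proper. By Proposition \ref{NoCritical}, its only critical point is the nondegenerate minimum at $x$. Morse theory shows that $M_x$ is contractible, which proves (ii).

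For (iii), let $Z\to M$ be the algebraic affine bundle obtained by gluing the cotangent bundles of trivializing open sets of $L$: when the frame is multiplied by a function $t$, the covector $\xi$ is replaced by $\xi-d\log t$. This is the canonical extension of \cite{GW}. The formula
\[
\sigma(x,\bar y)=\big(x,\ \partial_x\log\Lambda(x,\bar y)\big)
\]
defines a morphism $\sigma\colon X\to Z$ over $M$, between smooth irreducible varieties of dimension $2n$. Put
\[
\Gamma=\sigma(\Delta)=\{(x,\partial\phi(x)):x\in M\}.
\]
The Jacobian of $\sigma$ along $\Delta$ is $\det(\phi_{i\bar j})\neq0$. Hence $\sigma$ is dominant and $\Gamma$ is Zariski dense in $Z$.

We have $\partial_xD(x,y)=\partial\phi(x)-\partial_x\log\Lambda(x,\bar y)$. So $\sigma(x,\bar y)\in\Gamma$ exactly when $x$ is a critical point of $D(\cdot,y)$. By Proposition \ref{NoCritical} this means $x=y$. Thus each point of $\Gamma$ has exactly one preimage. Over a dense Zariski open subset of $Z$, all fibers of $\sigma$ have $\deg\sigma$ points, and this subset meets $\Gamma$. Therefore $\sigma$ is birational. For general $x$ it restricts to a birational map from $\overline M$ to the fiber $Z_x\cong\C^n$. Hence $\overline M$ is rational, and so is $M$.

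It remains to show that $TM$ is big. Let $F$ be a regular function on $X$, and view it as a rational function on $Z$. Since $\sigma$ is a local biholomorphism along $\Delta$, the polar divisor $H$ of $F$ on $Z$ is disjoint from $\Gamma$. As $Z$ is an affine bundle, $\OO_Z(H)$ is the pullback of a line bundle on $M$. That line bundle is topologically trivial, because $\Gamma$ is a continuous section avoiding $H$. It is then trivial, because $H^1(M,\OO)=0$. So $H$ is principal, and $F$ is a quotient of regular functions on $Z$. Since $X$ is affine, we conclude that $\OO(Z)$ contains $2n$ algebraically independent elements.

Let $V_m\subset\OO(Z)$ consist of the functions of degree at most $m$ on the fibers. Monomials in these $2n$ elements show that $\dim V_m\ge cm^{2n}$. Taking top degree parts embeds $V_m/V_{m-1}$ in $H^0(M,\Sym^mTM)$. Hence
\[
\sum_{j\le m}\dim H^0(M,\Sym^jTM)\ge cm^{2n},
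\]
and $TM$ is big. \qed

\subsection{Proof of Corollary \ref{TwoSided}}
The upper bound follows from \eqref{upper} and the compactness of $M$. For the lower bound use \eqref{lower} with $a=1$, together with $k^N\ge N!$ for $k\ge N$. \qed

\subsection{Proof of Corollary \ref{Truncation}}
The upper bound follows from \eqref{upper}. For the lower bound, write $\|\cdot\|$ for the norm of $L^\infty(M)$, and put $\beta_j=\|b_j\|/j!$ and $\gamma=\limsup\beta_j^{1/j}<\infty$.

Suppose first that $\gamma=0$. For large $N$, choose $k\in[aN,AN]$ with $\|R_N(\cdot,k)\|\ge e^{-AN}$. Since $N\le[k/a]\le k$,
\[
\|R_N(\cdot,k)-R_{[k/a]}(\cdot,k)\|\le\sum_{j\ge N}\beta_j=o(e^{-AN}).
\]
Thus $\|R_{[k/a]}(\cdot,k)\|\ge\frac12e^{-Ak}$ for infinitely many $k$.

Suppose now that $\gamma>0$. Take an arbitrarily large $N_1$ with $\beta_{N_1}\ge(\gamma/2)^{N_1}$, and let $N$ maximize $\beta_j(2\gamma)^{-j}$ over $j\ge N_1$. Then $\beta_N\ge(\gamma/2)^N$, and $\beta_j\le\beta_N(2\gamma)^{j-N}$ for $j\ge N$. Put $k=aN$ and $T=\|b_N\|k^{-N}$. We have
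\[
T\ge\Big(\frac{\gamma}{2ea}\Big)^N,\qquad
\frac{\|b_j\|}{k^j}\le T\Big(\frac{4\gamma}a\Big)^{j-N}\quad(N<j<2N),\qquad
\|R_{2N}(\cdot,k)\|\le\Big(\frac{2C}a\Big)^{2N},
\]
the last by \eqref{upper}. If $a$ is large in terms of $\gamma$ and $C$, these bounds give $\|R_N(\cdot,k)\|\ge T/2$, as required. \qed

\section{Finite differences of Bergman kernels and the proof of Theorem \ref{Algebraic}}\label{Sec Algebraic}

This section uses only \eqref{basic} and Lemma \ref{TwoConstants} from the preceding ones. The starting point is that a sequence $\lambda^kq(k)$, with $q$ a polynomial, is annihilated by a power of the operator $S-\lambda$, where $S$ is the shift in $k$. We apply a high power of $S-\zeta$ to the Bergman kernels, with $\zeta$ a free variable. The result is defined globally, and it is very small when $\zeta$ is close to $e^{\phi(x)}$.

By hypothesis there are integers $N=N_\nu\to\infty$, indexed by $\nu\ge2$, and polynomials $Q_x$ of degree at most $N$, such that
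\begin{equation}\label{hyp}
\big|\wK_k(x,x)e^{-k\phi(x)}-Q_x(1/k)\big|\le e^{-\nu^2N}\qquad(x\in U,\ N\le k\le\nu^2N).
\end{equation}
Let $l=\nu N$. For $p\in Y$ and $\zeta$ in the fiber $\LL_p$, define
\[
F_\nu(p,\zeta)=\sum_{i=0}^l\binom li(-\zeta)^{l-i}\Big(1+\frac iN\Big)^N\wK_{N+i}(p),\qquad u_\nu=\frac1l\log|F_\nu|_h .
\]
Then $F_\nu$ is a holomorphic section of the pullback of $\LL^{N+l}$ to the total space of $\LL$. Consequently $v_\nu=u_\nu+(1+\nu^{-1})\Phi$ is plurisubharmonic in each local frame. By \eqref{basic}, and because $(1+\nu)^N=e^{o(l)}$,
\[
u_\nu\le\log(1+|\zeta|_h)+o(1),\qquad u_\nu(x,\bar x,0)\to0 .
\]
After passing to a subsequence, $u_\nu$ therefore converges in $L^1_{\rm loc}$ to a function $u$, where $v=u+\Phi$ is locally plurisubharmonic and
\begin{equation}\label{growth}
u\le\log(1+|\zeta|_h).
\end{equation}

\begin{lemma}\label{Lelong}
For every $x_0\in U$, the Lelong number of $v$ at $(x_0,\bar x_0,e^{\phi(x_0)})$ is at least $1$.
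\end{lemma}

\begin{proof}
For $x\in U$, the expression $q(i)=(1+i/N)^NQ_x(1/(N+i))$ is a polynomial in $i$ of degree at most $N$. Write $q(i)=\sum_{j\le N}q_j\binom ij$, where $q_j$ is the $j$-th forward difference of $q$ at $0$. By \eqref{basic} and \eqref{hyp}, $|q(i)|\le2^N(C_0+1)$ for $i=0,\dots,N$. Hence $|q_j|\le4^N(C_0+1)$. Put $z=\zeta e^{-\phi(x)}$. Then
\[
\sum_{i=0}^l\binom li(-z)^{l-i}q(i)=\sum_{j\le N}q_j\binom lj(1-z)^{l-j}.
\]
We also have $\sum_{j\le N}\binom lj\le(e\nu)^N$. For $|1-z|\le1$, the estimate \eqref{hyp} now gives
\[
|F_\nu(x,\bar x,\zeta)|_h\le(C_0+1)(4e\nu)^N|1-z|^{l-N}+3^l(1+\nu)^Ne^{-\nu l}.
\]
For each fixed $r\in(0,1]$ it follows that
\begin{equation}\label{real}
\limsup_{\nu\to\infty}\ \sup\big\{u_\nu(x,\bar x,\zeta):x\in U,\ |1-\zeta e^{-\phi(x)}|\le r\big\}\le\log r .
\end{equation}

This controls only the real points of the base. To reach the complex points, choose coordinates on $Y$ centered at $(x_0,\bar x_0)$ in which $\Delta$ is $\R^{2n}$. For small $r$ put
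\[
W_r=P_r\times\{|\zeta-e^{\phi(x_0)}|<r\},\qquad \tau(r)=\limsup_{\nu\to\infty}\,\sup_{W_r}v_\nu .
\]
Since $\phi$ is Lipschitz, \eqref{real} shows that $v_\nu\le\log r+C$ at all points of $W_r$ over $\R^{2n}$, once $\nu$ is large. Here $C$ is independent of $r$. Let $\eta(r)=\max\{\tau(r)-\log r-C,\,0\}$. Applying Lemma \ref{TwoConstants} for each fixed $\zeta$, we get $\tau(r/2)\le\log r+C+(1-\vartheta)\eta(r)$. Therefore
\[
\eta(r/2)\le\log2+(1-\vartheta)\eta(r).
\]
So $\eta$ is bounded along a dyadic sequence $r\to0$. Along that sequence, $\sup_{W_r}v\le\tau(r)\le\log r+O(1)$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{Algebraic}}
Compactify the total space of $\LL$ to a $\mathbb{CP}^1$-bundle $\pi\colon\mathbb P\to Y$, with zero section $Y_0$ and section at infinity $Y_\infty$. In a local frame, $u-\log|\zeta|_h=v-\log|\zeta|$. This function is plurisubharmonic where $\zeta\ne0$, and by \eqref{growth} it extends plurisubharmonically across $Y_\infty$. With $dd^c$ normalized so that $dd^c\log|\zeta|$ is integration over $\{\zeta=0\}$,
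\[
T=[Y_0]+dd^c\big(u-\log|\zeta|_h\big)
\]
is a closed positive current on the projective manifold $\mathbb P$. It is cohomologous to $[Y_0]$, and it equals $dd^cv$ away from $Y_\infty$.

We use two results of Siu \cite{Siu}. The set $\Sigma$ where the Lelong number of $T$ is at least $1$ is a proper analytic subset of $\mathbb P$, hence algebraic. Moreover, $T-[H]\ge0$ for every irreducible hypersurface $H\subset\Sigma$.

By Lemma \ref{Lelong}, $\Sigma$ contains the points $(x,\bar x,e^{\phi(x)})$, $x\in U$. It has finitely many irreducible components. One of them, say $H$, contains these points for all $x$ in a nonempty open set $U'\subset U$. Since $\Delta_{U'}$ is Zariski dense, $\pi(H)=Y$. Thus $H$ is a hypersurface, and $H\ne Y_\infty$.

The class of a fiber of $\pi$ is represented by the pullback of a volume form on $Y$. It therefore pairs nonnegatively with $T-[H]$. It pairs to $1$ with $T$, so $H$ has degree one over $Y$. Hence $H$ is linearly equivalent to $Y_0+\pi^*H'$ for some divisor $H'$ on $Y$. Restricting to $Y_\infty\cong Y$, we see that $H'$ can be taken to be the effective divisor $H\cap Y_\infty$. Now
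\[
(T-[H])+[\pi^*H']
\]
is a sum of closed positive currents, and its cohomology class is zero. Both terms must vanish, so $H\cap Y_\infty=\emptyset$. A divisor of degree one over $Y$ that avoids $Y_\infty$ is the graph of a section $\Lambda\in H^0(Y,\LL)$. By the choice of $H$, we have $\Lambda(x,\bar x)=e^{\phi(x)}$ on $U'$. \qed

\section{Projective spaces and Riemann surfaces}\label{Sec Projective}

\subsection{Proof of Theorem \ref{Projective}}
For a Fubini--Study metric, $B_k$ is the constant $\binom{kd+n}{n}/\mathrm{Vol}(M)$. This is a polynomial of degree $n$ in $k$. Hence $R_N=0$ for $N>n$, and the metric is exceptional.

Conversely, let $h$ be an exceptional metric on $\OO(d)\to\mathbb{CP}^n$. The section $\Lambda$ of Theorem \ref{Main} is a polynomial $\Lambda(z,\bar w)$ of bidegree $(d,d)$, with $\Lambda(z,\bar z)>0$ for $z\in\C^{n+1}\setminus\{0\}$. If a hypersurface in $\mathbb{CP}^n$ has irreducible components of degrees $d_1,\dots,d_r$, then the first homology group of its complement is $\mathbb Z^r/\mathbb Z(d_1,\dots,d_r)$; see \cite[Chapter 4]{Di}. This group vanishes only for a single hyperplane. By Theorem \ref{Main}(ii), the zero set of $\Lambda(\cdot,\bar w)$ is therefore a hyperplane for every $w\ne0$.

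Let $\rho_1,\dots,\rho_s$ be the distinct irreducible factors of $\Lambda$. They are bihomogeneous. Each has positive degree in $z$, since otherwise $\Lambda$ would vanish somewhere on the diagonal. For general $w$, the polynomial $\prod_i\rho_i(\cdot,\bar w)$ is squarefree, so it has degree one. Hence $s=1$ and $\Lambda=\rho^d$, with $\rho$ of bidegree $(1,1)$. As $\rho(z,\bar z)^d>0$, the argument of $\rho(z,\bar z)$ is constant. After multiplication by a root of unity, $\rho$ is a positive definite Hermitian form, and $h$ is the $d$-th power of its Fubini--Study metric.

Finally, a compact Riemann surface carrying an exceptional metric is rational by Theorem \ref{Main}(iii). It is thus $\mathbb{CP}^1$, and the case just treated applies. \qed

\begin{thebibliography}{HHHHHHH}

\bibitem[ArLoZu12]{ALZ} Arezzo, C., Loi, A., Zuddas, F., \emph{On homothetic balanced metrics}, Ann. Global Anal. Geom. \textbf{41}, 473--491 (2012).

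\bibitem[Be12]{Be} Berman, R., \emph{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, Int. Math. Res. Not., no. 22, 5031--5062 (2012).

\bibitem[Bo70]{Bo} Bombieri, E., \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10}, 267--287 (1970).

\bibitem[CaGuRa93]{CGR} Cahen, M., Gutt, S., Rawnsley, J., \emph{Quantization of K\"ahler manifolds. II}, Trans. Amer. Math. Soc. \textbf{337}, 73--98 (1993).

\bibitem[Cal53]{Cal} Calabi, E., \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58}, 1--23 (1953).

\bibitem[Ca99]{Ca} Catlin, D., \emph{The Bergman kernel and a theorem of Tian}, Analysis and Geometry in Several Complex Variables, Trends Math., 1--23, Birkh\"auser, Boston (1999).

\bibitem[Cha21]{Cha} Charles, L., \emph{Analytic Berezin--Toeplitz operators}, Math. Z. \textbf{299}, 1015--1035 (2021).

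\bibitem[Ch03]{Ch} Christ, M., \emph{Slow off-diagonal decay for Szeg\H{o} kernels associated to smooth Hermitian line bundles}, Contemp. Math. \textbf{320}, 77--89 (2003).

\bibitem[De21]{De} Deleporte, A., \emph{Toeplitz operators with analytic symbols}, J. Geom. Anal. \textbf{31}, 3915--3967 (2021).

\bibitem[Di92]{Di} Dimca, A., \emph{Singularities and Topology of Hypersurfaces}, Universitext, Springer, New York (1992).

\bibitem[EbXiXu26]{EXX} Ebenfelt, P., Xiao, M., Xu, H., \emph{Szeg\H{o} kernels and logarithmic flatness of K\"ahler metrics}, arXiv:2611.27099.

\bibitem[GrWo20]{GW} Greb, D., Wong, M. L., \emph{Canonical complex extensions of K\"ahler manifolds}, J. Lond. Math. Soc. \textbf{101}, 786--827 (2020).

\bibitem[GuZe05]{GZ} Guedj, V., Zeriahi, A., \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15}, 607--639 (2005).

\bibitem[HeLuXu17]{HLX} Hezari, H., Lu, Z., Xu, H., \emph{Off-diagonal asymptotic properties of Bergman kernels associated to analytic K\"ahler potentials}, arXiv:1705.09281.

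\bibitem[HeXu21]{HX} Hezari, H., Xu, H., \emph{On a property of Bergman kernels when the K\"ahler potential is analytic}, Pacific J. Math. \textbf{313}, 413--432 (2021), arXiv:1912.11478.

\bibitem[H\"oLiSh22]{HLS} H\"oring, A., Liu, J., Shao, F., \emph{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. \textbf{106}, 27--59 (2022).

\bibitem[LoMoZu19]{LMZ} Loi, A., Mossa, R., Zuddas, F., \emph{Finite TYCZ expansions and cscK metrics}, arXiv:1903.07679.

\bibitem[LoPaZu26]{LPZ} Loi, A., Palmieri, M., Zuddas, F., \emph{The Szeg\H{o} log-term and local rigidity of K\"ahler--Einstein polarizations of compact Hermitian symmetric spaces}, arXiv:2611.12708.

\bibitem[LoZe14]{LZ} Loi, A., Zedda, M., \emph{On the coefficients of TYZ expansion of locally Hermitian symmetric spaces}, arXiv:1411.0455.

\bibitem[Lu00]{Lu} Lu, Z., \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122}, 235--273 (2000).

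\bibitem[LuSh26]{LS} Lu, Z., Shi, Y., \emph{Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces}, arXiv:2611.14507.

\bibitem[LuTi04]{LuTian} Lu, Z., Tian, G., \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. \textbf{125}, 351--387 (2004).

\bibitem[LuZe16]{LuZe} Lu, Z., Zelditch, S., \emph{Szeg\H{o} kernels and Poincar\'e series}, J. Anal. Math. \textbf{130}, 167--184 (2016).

\bibitem[MaMa15]{MaMa} Ma, X., Marinescu, G., \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. \textbf{362}, 1327--1347 (2015).

\bibitem[RoSjVu20]{RSV} Rouby, O., Sj\"ostrand, J., V\~u Ng\d{o}c, S., \emph{Analytic Bergman operators in the semiclassical limit}, Duke Math. J. \textbf{169}, 3033--3097 (2020).

\bibitem[Si74]{Siu} Siu, Y.-T., \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27}, 53--156 (1974).

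\bibitem[Ze98]{Ze} Zelditch, S., \emph{Szeg\H{o} kernels and a theorem of Tian}, Int. Math. Res. Not., no. 6, 317--331 (1998).

\end{thebibliography}

\end{document}
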